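\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wass}{\mathscr W}
\newcommand{\KK}{\mathcal K}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Propagation of chaos for the topological Cucker--Smale model]
{A short proof of propagation of chaos for the topological Cucker--Smale model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Benedetto, Paul and Rossi on
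propagation of chaos for the Cucker--Smale model with topological
interaction. The discontinuity of the force is handled by counting the
inversions between two rankings. Under the same hypotheses, the rate improves
to $N^{-1/2}$ in every dimension. The same estimate yields the derivation of
the pressureless Euler system from monokinetic data.
\end{abstract}

\keywords{propagation of chaos, topological interaction, Cucker--Smale model,
ranks, monokinetic solutions}
\subjclass[2020]{35Q92, 35Q83, 82B40}

\maketitle
\tableofcontents

\section{Introduction}

Many models of collective motion rest on a rule of alignment: each agent
steers towards a weighted average of the velocities of the others. In the
model of Cucker and Smale \cite{CS} the weights are determined by the
distances between agents. Field measurements on starlings \cite{Ba} indicate
that a bird responds to a neighbor according to its rank in order of
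proximity, whatever its distance. Interactions of this kind are called
topological.

For topological jump processes, a kinetic description was obtained in
\cite{BD} and justified in \cite{DP,DPR}. The deterministic model considered
here is due to Haskovec \cite{H}. Its force jumps whenever two agents exchange
ranks, so Dobrushin's estimate \cite{D} for Lipschitz forces does not apply.
Benedetto, Caglioti and Rossi \cite{BCR} constructed the dynamics and proved
the mean-field limit by means of the discrepancy distance, that is, the
largest difference between the masses which two measures give to a ball.

Benedetto, Paul and Rossi \cite{BPR} then proved quantitative propagation of
chaos. They couple the agents with independent mean-field trajectories and
follow the largest deviation between the two systems. The errors in the ranks
are bounded by a discrepancy, the discrepancy by the square root of a
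Wasserstein distance, and the latter by the theorem of Fournier and Guillin
\cite{FG}. For $d\ge3$ the resulting rate is $N^{-1/(2d)}$. With a further
stability theorem for the kinetic equation, they also derive an Euler-type
system.

In this paper we keep the coupling and follow the \emph{average} deviation. We
then need to control only the average error in the ranks, and this is a
counting problem, solved in a few lines in Lemma \ref{lem:rank}. What remains
is a variance computation and Gr\"onwall's lemma. The proof uses no
discrepancy distance, no convergence theorem for empirical measures and no
stability theorem for the kinetic equation. It gives the rate $N^{-1/2}$ in
all dimensions, and a single estimate covers both the kinetic and the
hydrodynamic limit.

The coupling is the classical one of McKean and Sznitman \cite{S}. The
counting is a discrete form of the ``rope argument'' introduced by Hauray
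\cite{Hau} for the one-dimensional Vlasov--Poisson equation; see \cite{CCHS}
for a related weak--strong estimate for flocking models. It is also akin to
the comparison by Diaconis and Graham \cite{DG} between the total displacement
of a permutation and its number of inversions. Hauray and Salem \cite{HS}
combined the rope argument with an auxiliary Poisson random measure to obtain
the rate $N^{-1/2}$ for one-dimensional Coulomb forces with noise. Our
contribution is to run that argument on ranks instead of positions. The ranks
of the independent trajectories fill the grid $\{1/N,\dots,1\}$ exactly, so
the count is deterministic and no uniform law of large numbers is needed.

Section \ref{sec:model} fixes the notation and recalls the well-posedness of
the two dynamics. Propagation of chaos is proved in Section \ref{sec:chaos},
and the Euler system is derived in Section \ref{sec:euler}.

\section{Model and notation}
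\label{sec:model}

Throughout, $d\ge1$ and $K\colon[0,1]\to\R^+$ is positive, non-increasing and
Lipschitz continuous. We set
\[
\KK:=\max\{1,\Lip(K),\|K\|_\infty\},\qquad \gamma:=\int_0^1K(z)\de z .
\]
We write $\bar B_r(x)$ for the closed ball of $\R^d$ with center $x$ and
radius $r$, $\bar B_r$ for $\bar B_r(0)$, and $\omega_d$ for the volume of
$\bar B_1$.

In a configuration $X=(x_1,\dots,x_N)\in\R^{dN}$, the normalized rank of agent
$j$ as seen from agent $i$ is
\[
r_{ij}(X):=\frac1N\,\#\{k:\ |x_k-x_i|\le|x_j-x_i|\}.
\]
The topological Cucker--Smale model is the system, understood in integral
form,
\begin{equation}\label{eq:particles}
\dot x_i=v_i,\qquad
\dot v_i=\frac1N\sum_{j=1}^NK\bigl(r_{ij}(X)\bigr)(v_j-v_i),
\qquad i=1,\dots,N.
\end{equation}

For a probability measure $\rho$ on $\R^d$, let
$M[\rho](x,r):=\rho(\bar B_r(x))$. The mean-field equation is
\begin{equation}\label{eq:kinetic}
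\partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot\bigl(W[f_t]\,f_t\bigr)=0,
\end{equation}
where, denoting by $\rho_t$ the spatial marginal of $f_t$,
\[
W[f_t](x,v):=\int K\bigl(M[\rho_t](x,|x'-x|)\bigr)(v'-v)\de f_t(x',v').
\]
As in \cite{BCR,BPR}, a family of probability measures $f_t$ is a \emph{weak
solution} of \eqref{eq:kinetic} if it is the push-forward of $f_0$ along the
characteristics
\begin{equation}\label{eq:char}
\dot y=w,\qquad \dot w=W[f_t](y,w).
\end{equation}

The only result we take from the literature on this model is the
well-posedness of the two dynamics. It defines the objects to be compared and
involves no comparison between them.

\begin{thm}[{\cite[Theorems 3.4 and 4.3]{BCR}}]\label{thm:wp}
\leavevmode
\begin{enumerate}[i)]
\item For Lebesgue-almost every initial datum, \eqref{eq:particles} has a
unique global solution, and $\max_i|v_i(t)|\le\max_i|v_i(0)|$.
\item Let $T>0$, and let $f_0$ be a bounded probability density supported in
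$\bar B_{R_x}\times\bar B_{R_v}$. Then \eqref{eq:kinetic} has a unique weak
solution with datum $f_0$ in the class $C_w([0,T];L^\infty(\R^{2d}))$ of
weakly continuous families of bounded densities. It satisfies
$\|f_t\|_\infty\le\e^{d\gamma t}\|f_0\|_\infty$ and
\begin{equation}\label{eq:support}
\operatorname{supp}f_t\subset\bar B_{R_x+tR_v}\times\bar B_{R_v},
\qquad t\in[0,T].
\end{equation}
\end{enumerate}
\end{thm}

The bounds in ii) have a simple origin. Since $M[\rho_t](x,|x'-x|)$ is uniform
on $[0,1]$ when $x'$ has law $\rho_t$, the field is
$W[f_t](x,v)=\gamma(\bar v(t,x)-v)$, where $\bar v(t,x)$ is an average of the
velocities present at time $t$. Thus velocities stay in $\bar B_{R_v}$, and
the divergence of the field in phase space is $-d\gamma$.

Given an absolutely continuous initial law $F_N(0)$ on $(\R^{2d})^N$, we
denote by $F_N(t)$ its push-forward along the flow of \eqref{eq:particles}.
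This is the weak solution of the $N$-body Liouville equation in the sense of
\cite{BPR}. Its marginal on the first $s$ agents is denoted by $F_{N:s}(t)$.
We compare probability measures by the Wasserstein distance
\[
\wass_1(\mu,\nu):=\inf_\pi\int|z-z'|\de\pi(z,z'),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$, and $|\cdot|$ is the
Euclidean norm.

\section{Factorization of the marginals}
\label{sec:chaos}

Our main result is the following.

\begin{thm}[Propagation of chaos]\label{thm:chaos}
Let $f_0$ be a bounded probability density supported in
$\bar B_{R_x}\times\bar B_{R_v}$, let $f\in C_w([0,T];L^\infty(\R^{2d}))$ be
the weak solution of \eqref{eq:kinetic} with datum $f_0$, and let
$F_N(0)=f_0^{\otimes N}$. Then, for all $1\le s\le N$,
\[
\sup_{t\in[0,T]}\wass_1\bigl(F_{N:s}(t),f_t^{\otimes s}\bigr)
\le \frac{s}{\sqrt N}\,
\e^{\lambda(T)\KK(1+\|f_0\|_\infty\e^{d\gamma T})},
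\]
where $\lambda(T)$ is a polynomial in $T$ whose coefficients depend only on
$d$, $R_x$ and $R_v$.
\end{thm}

\begin{rem}\label{rem:compare}
Theorem 2 of \cite{BPR} is this statement with $\sqrt{C_d(N)}$ in place of
$N^{-1/2}$, where $C_1(N)=N^{-1/2}$, $C_2(N)=N^{-1/2}\log N$, and
$C_d(N)=N^{-1/d}$ for $d>2$. It follows from ours, because
$N^{-1/2}\le2\sqrt{C_d(N)}$ and the factor $2$ is absorbed by adding $1$ to
$\lambda(T)$. (The case $d=2$, $N=1$ has to be excluded from the statement in
\cite{BPR}, since $C_2(1)=0$.)
\end{rem}

The proof uses the boundedness of the spatial density only, and it allows the
agents to start from a law other than $f_0$. We record it in this form, which
will also serve in Section \ref{sec:euler}.

\begin{prop}\label{prop:main}
Let $f_t$ be a weak solution of \eqref{eq:kinetic} satisfying
\eqref{eq:support} and $\int_0^T\|\rho_t\|_\infty\de t<\infty$. Let
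$F_N(0)=g^{\otimes N}$, where $g$ is a compactly supported probability density
on $\R^{2d}$. Then, for all $1\le s\le N$ and $t\in[0,T]$,
\[
\wass_1\bigl(F_{N:s}(t),f_t^{\otimes s}\bigr)\le
s\,\e^{\KK\lambda_0(T)\int_0^T(1+\|\rho_\tau\|_\infty)\de\tau}
\Bigl(\frac1{\sqrt N}+\sqrt2\,\wass_1(g,f_0)\Bigr),
\]
where $\lambda_0(T):=3+80R_v+32\,d\omega_dR_v(2R_x+2TR_v)^{d-1}$.
\end{prop}

We need two lemmas. The first says that if an order-preserving image of a list
of numbers is close on average to a given ranking, then so are the ranks of
the list. Ties in the list are allowed.

\begin{lem}\label{lem:rank}
Let $a_1,\dots,a_N\ge0$ and $r_j:=\frac1N\#\{k:a_k\le a_j\}$. Let
$(q_1,\dots,q_N)$ be a permutation of $(\frac1N,\frac2N,\dots,1)$. Then, for
every non-decreasing $G\colon[0,\infty)\to\R$,
\[
\sum_{j=1}^N|r_j-q_j|\le8\sum_{j=1}^N|G(a_j)-q_j|.
\]
\end{lem}

\begin{proof}
Put $e_j:=|G(a_j)-q_j|$. Call $(j,k)$ an \emph{inversion} if exactly one of
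the inequalities $a_k\le a_j$ and $q_k\le q_j$ holds. Since
$Nq_j=\#\{k:q_k\le q_j\}$, there are at least $N\sum_j|r_j-q_j|$ inversions.

For an inversion we have $j\ne k$ and $(q_j-q_k)(G(a_j)-G(a_k))\le0$. Hence
\[
0<|q_j-q_k|\le\bigl|(q_j-q_k)-(G(a_j)-G(a_k))\bigr|\le2\max\{e_j,e_k\}.
\]
The $q_k$ are distinct multiples of $1/N$. So, for each $j$, at most $4Ne_j$
indices $k$ satisfy $0<|q_j-q_k|\le2e_j$, and the same holds with $j$ and $k$
exchanged. There are therefore at most $8N\sum_je_j$ inversions.
\end{proof}

The second lemma is the usual variance bound for a sample mean.

\begin{lem}\label{lem:variance}
Let $\sigma_1,\dots,\sigma_N$ be independent with law $\mu$, and let $\varphi$
be a measurable function with values in a Euclidean space and $|\varphi|\le B$
on $(\operatorname{supp}\mu)^3$. Then, for all $i$ and $j$,
\[
\E\,\Bigl|\frac1N\sum_{k=1}^N\varphi(\sigma_i,\sigma_j,\sigma_k)
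-\int\varphi(\sigma_i,\sigma_j,\sigma)\de\mu(\sigma)\Bigr|
\le\frac{4B}{\sqrt N}.
\]
\end{lem}

\begin{proof}
Let $\zeta_k:=\varphi(\sigma_i,\sigma_j,\sigma_k)
-\int\varphi(\sigma_i,\sigma_j,\sigma)\de\mu(\sigma)$, so that
$|\zeta_k|\le2B$. If $k\notin\{i,j,l\}$, integrating first in $\sigma_k$ gives
$\E[\zeta_k\cdot\zeta_l]=0$. Thus $\E[\zeta_k\cdot\zeta_l]$ vanishes unless
$k=l$ or $\{k,l\}=\{i,j\}$, and
$\E|\sum_k\zeta_k|^2\le4B^2(N+2)\le16B^2N$. The Cauchy--Schwarz inequality
gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{The coupling.} Let $\pi$ be a coupling of $g$ and $f_0$, and draw $N$
independent initial pairs $\bigl((x_i,v_i),(y_i,w_i)\bigr)$ with law $\pi$.
Let the $(x_i,v_i)$ evolve by \eqref{eq:particles}, which is almost surely
possible because $g$ is a density. Let each $\sigma_i:=(y_i,w_i)$ evolve by
\eqref{eq:char}. At time $t$ the agents have law $F_N(t)$, while the
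$\sigma_i$ are independent with law $f_t$. Set
\[
D(t):=\frac1N\sum_{i=1}^N\E\bigl[\,|x_i(t)-y_i(t)|+|v_i(t)-w_i(t)|\,\bigr].
\]
This function is bounded on $[0,T]$, by Theorem \ref{thm:wp}\,i) and
\eqref{eq:support}. Both dynamics commute with relabeling, so the $N$
expectations are equal and
\begin{equation}\label{eq:marginals}
\wass_1\bigl(F_{N:s}(t),f_t^{\otimes s}\bigr)\le sD(t).
\end{equation}

\emph{The ranks.} Fix $t$, write $Y=(y_1,\dots,y_N)$ and
$G_i:=M[\rho_t](y_i,\cdot\,)$, and consider
\[
r_{ij}:=r_{ij}(X),\qquad q_{ij}:=r_{ij}(Y),\qquad m_{ij}:=G_i(|y_j-y_i|).
\]
These are the rank among the agents, the rank among the independent
trajectories, and the mean-field rank. Lemma \ref{lem:variance}, applied to
the indicator function of $|y_k-y_i|\le|y_j-y_i|$, gives
\begin{equation}\label{eq:qm}
\E|q_{ij}-m_{ij}|\le4/\sqrt N .
\end{equation}

Let $R:=R_x+TR_v$. By \eqref{eq:support}, $G_i=1$ on $[2R,\infty)$, while
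$0\le G_i(b)-G_i(a)\le\omega_d\|\rho_t\|_\infty(b^d-a^d)$ for $0\le a\le b$.
So $G_i$ is non-decreasing and Lipschitz with constant
\[
L_t:=d\omega_d(2R)^{d-1}\|\rho_t\|_\infty,
\]
and consequently
\[
\bigl|G_i(|x_j-x_i|)-q_{ij}\bigr|
\le L_t\bigl(|x_j-y_j|+|x_i-y_i|\bigr)+|m_{ij}-q_{ij}|.
\]
Since $Y$ has a density, the distances $|y_j-y_i|$, $j=1,\dots,N$, are almost
surely distinct, so $(q_{ij})_j$ is a permutation of $(\frac1N,\dots,1)$.
Lemma \ref{lem:rank} with $a_j=|x_j-x_i|$ and $G=G_i$, together with the
triangle inequality, yields
\[
\sum_j|r_{ij}-m_{ij}|\le
8L_t\sum_j\bigl(|x_j-y_j|+|x_i-y_i|\bigr)+9\sum_j|q_{ij}-m_{ij}|.
\]
Summing over $i$ and using \eqref{eq:qm}, we obtain
\begin{equation}\label{eq:rm}
\frac1{N^2}\sum_{i,j}\E|r_{ij}-m_{ij}|\le16L_tD(t)+\frac{36}{\sqrt N}.
\end{equation}

\emph{The forces.} The difference between the forces on $(x_i,v_i)$ and on
$(y_i,w_i)$ is
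\begin{align*}
\Delta_i={}&\frac1N\sum_jK(r_{ij})\bigl[(v_j-w_j)-(v_i-w_i)\bigr]\\
&+\frac1N\sum_j\bigl[K(r_{ij})-K(m_{ij})\bigr](w_j-w_i)\\
&+\Bigl[\frac1N\sum_kK(m_{ik})(w_k-w_i)-W[f_t](y_i,w_i)\Bigr].
\end{align*}
We take norms and expectations, and average over $i$. The first line
contributes at most $2\KK D(t)$. Since $|w_j-w_i|\le2R_v$, the second
contributes at most $2\KK R_v$ times the left side of \eqref{eq:rm}. The third
contributes at most $8\KK R_v/\sqrt N$, by Lemma \ref{lem:variance} with
$B=2\KK R_v$. Hence
\[
\frac1N\sum_i\E|\Delta_i|\le\KK(2+32R_vL_t)D(t)+\frac{80\KK R_v}{\sqrt N}.
\]

\emph{Conclusion.} The increments of $x_i-y_i$ and $v_i-w_i$ are the time
integrals of $v_i-w_i$ and $\Delta_i$. By Tonelli's theorem, for $t\in[0,T]$,
\[
D(t)\le D(0)+\frac{80\KK R_vT}{\sqrt N}
+\KK\int_0^t(3+32R_vL_\tau)D(\tau)\de\tau .
\]
Gr\"onwall's lemma and the inequality $\max\{1,c\}\le\e^c$, with
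$c=80\KK R_vT$, give
\[
D(t)\le\Bigl(D(0)+\frac1{\sqrt N}\Bigr)
\exp\Bigl(\KK\int_0^T(3+80R_v+32R_vL_\tau)\de\tau\Bigr).
\]
The integrand is at most $\lambda_0(T)(1+\|\rho_\tau\|_\infty)$, and
$D(0)\le\sqrt2\int|z-z'|\de\pi(z,z')$. It remains to use \eqref{eq:marginals}
and to take the infimum over $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
By Theorem \ref{thm:wp}\,ii), the solution satisfies \eqref{eq:support} and
$\|\rho_t\|_\infty\le\omega_dR_v^d\|f_0\|_\infty\e^{d\gamma T}$. Proposition
\ref{prop:main} with $g=f_0$ gives the claim, with
$\lambda(T)=T(1+\omega_dR_v^d)\lambda_0(T)$.
\end{proof}

\section{Monokinetic data and the Euler system}
\label{sec:euler}

The hydrodynamic description of the model is the pressureless system
\begin{equation}\label{eq:euler}
\left\{
\begin{aligned}
&\partial_t\rho_t+\nabla\cdot(\rho_tu_t)=0,\\
&\partial_tu_t+(u_t\cdot\nabla)u_t
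=\int K\bigl(M[\rho_t](x,|x'-x|)\bigr)
\bigl(u_t(x')-u_t(x)\bigr)\rho_t(x')\de x'.
\end{aligned}
\right.
\end{equation}
As in \cite{BPR}, we suppose that a regular solution is given, and we
associate with it the monokinetic measure
$f_t:=\rho_t(x)\,\delta(v-u_t(x))$. The flow of \eqref{eq:particles} is
defined only almost everywhere, so the agents start from the mollified datum
\[
f_0^\eps:=f_0*\eta_\eps,\qquad \eta_\eps(z):=\eps^{-2d}\eta(z/\eps),
\]
where $\eta$ is a smooth, compactly supported probability density on
$\R^{2d}$. We put $c_\eta:=\sqrt2\int|z|\eta(z)\de z$.

\begin{thm}[Hydrodynamic limit]\label{thm:euler}
Let $(\rho,u)$ be a $C^1$ solution of \eqref{eq:euler} on $[0,T]\times\R^d$,
with $\rho_0$ a probability density,
$\operatorname{supp}\rho_t\subset\bar B_{R_x+tR_v}$ and
$\|u_t\|_\infty\le R_v$. Let $F_N^\eps(t)$ be the law of the agents with
$F_N^\eps(0)=(f_0^\eps)^{\otimes N}$. Then, for all $\eps>0$, $1\le s\le N$
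and $t\in[0,T]$,
\begin{equation}\label{eq:hydro}
\wass_1\bigl(F^\eps_{N:s}(t),f_t^{\otimes s}\bigr)\le
s\,\e^{\KK\lambda_0(T)\int_0^T(1+\|\rho_\tau\|_\infty)\de\tau}
\Bigl(\frac1{\sqrt N}+c_\eta\eps\Bigr).
\end{equation}
The right side also bounds the $\wass_1$ distance between the spatial marginal
of $F^\eps_{N:s}(t)$ and $\rho_t^{\otimes s}$. Multiplied by $\Lip(\Phi)$, it
bounds
\[
\Bigl|\int\Phi\de F^\eps_{N:s}(t)
-\int\Phi\bigl(x_1,u_t(x_1),\dots,x_s,u_t(x_s)\bigr)
\prod_{i=1}^s\rho_t(x_i)\de x_i\Bigr|
\]
for every Lipschitz function $\Phi\colon(\R^{2d})^s\to\R$.
\end{thm}

\begin{rem}
In \cite[Theorem 3]{BPR} the last factor of \eqref{eq:hydro} is
$\sqrt{C_d(N)}+\eps^{1/4}$. That bound is proved there for $\eps<1$, with a
constant depending on the fixed mollifier, and it follows from
\eqref{eq:hydro} as in Remark \ref{rem:compare}. We compare the agents
directly with the monokinetic solution, so the kinetic solution with datum
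$f_0^\eps$ never appears.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $y(t)$ solve $\dot y=u_t(y)$, with $y(0)$ of law $\rho_0$, and set
$w(t):=u_t(y(t))$. By the first equation in \eqref{eq:euler}, $y(t)$ has law
$\rho_t$, so $(y(t),w(t))$ has law $f_t$. By the second,
$\dot w=W[f_t](y,w)$. Hence $f_t$ is a weak solution of \eqref{eq:kinetic}. It
satisfies \eqref{eq:support}, and $\rho$ is bounded because it is continuous
with compact support.

If $z$ and $z'$ are independent with laws $f_0$ and $\eta$, then $z+\eps z'$
has law $f_0^\eps$. Therefore $\sqrt2\,\wass_1(f_0^\eps,f_0)\le c_\eta\eps$,
and \eqref{eq:hydro} is Proposition \ref{prop:main} with $g=f_0^\eps$. The
other two assertions hold because the projection onto the positions is
$1$-Lipschitz, and because
$|\int\Phi\de\mu-\int\Phi\de\nu|\le\Lip(\Phi)\,\wass_1(\mu,\nu)$.
\end{proof}

\begin{thebibliography}{99}

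\bibitem{Ba}
M.~Ballerini et al.,
\emph{Interaction ruling animal collective behavior depends on topological
rather than metric distance: evidence from a field study},
Proc. Natl. Acad. Sci. USA \textbf{105} (2008), 1232--1237.

\bibitem{BCR}
D.~Benedetto, E.~Caglioti and S.~Rossi,
\emph{Mean-field limit for particle systems with topological interactions},
Math. Mech. Complex Syst. \textbf{9} (2021), 423--440; arXiv:2110.08099.

\bibitem{BPR}
D.~Benedetto, T.~Paul and S.~Rossi,
\emph{Propagation of chaos and hydrodynamic description for topological
models}, arXiv:2308.00998.

\bibitem{BD}
A.~Blanchet and P.~Degond,
\emph{Topological interactions in a Boltzmann-type framework},
J. Stat. Phys. \textbf{163} (2016), 41--60.

\bibitem{CCHS}
J.~A.~Carrillo, Y.-P.~Choi, M.~Hauray and S.~Salem,
\emph{Mean-field limit for collective behavior models with sharp sensitivity
regions}, J. Eur. Math. Soc. \textbf{21} (2019), 121--161.

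\bibitem{CS}
F.~Cucker and S.~Smale,
\emph{Emergent behavior in flocks},
IEEE Trans. Automat. Control \textbf{52} (2007), 852--862.

\bibitem{DP}
P.~Degond and M.~Pulvirenti,
\emph{Propagation of chaos for topological interactions},
Ann. Appl. Probab. \textbf{29} (2019), 2594--2612.

\bibitem{DPR}
P.~Degond, M.~Pulvirenti and S.~Rossi,
\emph{Propagation of chaos for topological interactions by a coupling
technique}, Rend. Lincei Mat. Appl. \textbf{34} (2023), 641--655.

\bibitem{DG}
P.~Diaconis and R.~L.~Graham,
\emph{Spearman's footrule as a measure of disarray},
J. Roy. Statist. Soc. Ser. B \textbf{39} (1977), 262--268.

\bibitem{D}
R.~L.~Dobrushin,
\emph{Vlasov equations},
Funct. Anal. Appl. \textbf{13} (1979), 115--123.

\bibitem{FG}
N.~Fournier and A.~Guillin,
\emph{On the rate of convergence in Wasserstein distance of the empirical
measure}, Probab. Theory Related Fields \textbf{162} (2015), 707--738.

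\bibitem{H}
J.~Haskovec,
\emph{Flocking dynamics and mean-field limit in the Cucker--Smale-type model
with topological interactions}, Phys. D \textbf{261} (2013), 42--51.

\bibitem{Hau}
M.~Hauray,
\emph{Mean field limit for the one dimensional Vlasov--Poisson equation},
arXiv:1309.2531.

\bibitem{HS}
M.~Hauray and S.~Salem,
\emph{Propagation of chaos for the Vlasov--Poisson--Fokker--Planck system in
1D}, Kinet. Relat. Models \textbf{12} (2019), 269--302; arXiv:1510.06260.

\bibitem{S}
A.-S.~Sznitman,
\emph{Topics in propagation of chaos},
\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in
Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
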